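\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\title{Suspension Spaces and the Isomorphism Problem\\ for Free Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ra}{\rightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{M_{\ast}}
\newcommand{\sus}{\Sigma(X_{+})}
\newcommand{\susy}{\Sigma(Y_{+})}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We classify the free topological groups on CW-complexes up to topological isomorphism. For finite complexes $X$ and $Y$, the free topological groups $F_M(X)$ and $F_M(Y)$ are isomorphic if and only if $\dim X=\dim Y$ and the suspension spaces $\Sigma(X_+)$ and $\Sigma(Y_+)$ are homotopy equivalent. The free abelian topological groups $A_M(X)$ and $A_M(Y)$ are isomorphic if and only if $X$ and $Y$ have the same dimension and the same integral homology. For infinite complexes, a count of cells takes the place of dimension. The classification extends to all closed topological manifolds and to compact ANRs which contain a Hilbert cube. It shows that $A_M(X)$ does not determine $F_M(X)$, even among closed simply connected 4-manifolds.
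\end{abstract}

A free group remembers nothing about its basis except the cardinality. The corresponding question for the free topological group $F_M(X)$, namely what it remembers about the space $X$, is as old as the construction. Markov \cite{Markov} asked whether $F_M(X)$ determines $X$ up to homeomorphism. Graev \cite{Graev} showed that it does not, proved that it determines the dimension of a compact metric space, and classified the free topological groups on countable compacta. Two spaces are now called \emph{$M$-equivalent} if their free topological groups are topologically isomorphic, and \emph{$A$-equivalent} if their free abelian topological groups are.

These relations have mostly been studied by finding properties which they preserve, such as covering dimension \cite{Pestov82}, and properties which they fail to preserve \cite{Okunev}; see \cite[\S 7.10]{AT} and \cite[\S 3]{Pestov93} for surveys. Apart from elementary cases, the complete classifications known to us concern zero-dimensional spaces \cite{Baars,Graev}. Polyhedra have been classified under the coarser relation of $l$-equivalence (linear homeomorphism of the function spaces $C_p(X)$). Pavlovskii \cite{Pavlovskii} showed that dimension is then the only invariant of a compact polyhedron of positive dimension, and Kawamura and Morishita \cite{KM} treated manifolds and infinite complexes. The underlying topological space of $F_M(X)$, for a finite-dimensional compact ANR $X$, was studied by Zarichnyi \cite{Zarichnyi}.

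Our starting point is the work of Brazas \cite{Brazas}, who related free topological groups to the reduced suspension $\sus$ of $X$ with a disjoint basepoint. For compact Hausdorff $X$, he identified the topological fundamental group of $\sus$ with the free topological group on the path component space of $X$. He suggested that homotopy theory might be turned back upon free topological groups, and later did this for their open subgroups \cite{BrazasOpen}. Here we use the same spaces to solve the isomorphism problem of Markov and Graev for CW-complexes. We prove that two arbitrary CW-complexes $X$ and $Y$ are $M$-equivalent if and only if both of the following conditions hold:
\begin{enumerate}
\item The suspension spaces $\sus$ and $\susy$ are homotopy equivalent.
\item For each $n\geq 1$, the numbers of cells of dimension $\geq n$ in $X$ and in $Y$ are both zero, both finite and non-zero, or the same infinite cardinal.
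\end{enumerate}
For finite complexes, the second condition just says that $\dim X=\dim Y$. To characterize $A$-equivalence, one replaces the first condition by $H_{\ast}(X;\Z)\cong H_{\ast}(Y;\Z)$. Thus the Poincar\'e homology sphere has the same free topological group as $S^3$. On the other hand, $S^2\times S^2$ and $\mathbb{C}P^2\#\mathbb{C}P^2$ are $A$-equivalent but not $M$-equivalent. We know of no earlier pair of spaces which separates these two relations.

In section 1, we show that the conditions are necessary. This part uses classical tools: theorems of Milnor \cite{Milnor} and Dold--Thom \cite{DT} for the first condition, and a Baire category argument in the manner of Graev and Pavlovskii for the second.

Our main result is the converse, proved in section 2 in a stronger form. For connected complexes satisfying condition 2, every continuous homomorphism between the free Graev topological groups which is a weak homotopy equivalence can be deformed to a topological isomorphism. The cell-by-cell strategy is suggested by simple homotopy theory \cite{Wall,Whitehead} and by Kan's comparison of CW-complexes with free simplicial groups \cite{Kan}. Two features of free topological groups allow it to end in an isomorphism: they absorb additional disks, and their cells can be modified by pointwise multiplication.

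In section 3, we compare $M$-equivalence with $A$-equivalence. We also extend the classification to all closed topological manifolds, including the non-smoothable 4-manifolds, and to compact ANRs containing a Hilbert cube.

\section{Free Topological Groups and Suspension Spaces}

All spaces are non-empty and Tychonoff, all topological groups are Hausdorff, and homology has integer coefficients. A CW-complex $X$ is based at a $0$-cell, and $X^k$ denotes its $k$-skeleton.

\subsection{The groups of Markov and Graev}

For a based space $X$ and a topological group $\Gamma$, let $\Map(X,\Gamma)$ be the set of maps $X\ra\Gamma$ taking the basepoint to $1$. We write $f\cdot g$ for the pointwise product of maps into a group and $fg$ for a composite.

The free Graev topological group $F_G(X)$ contains $X$, has the basepoint as its identity, and is algebraically free on the remaining points. Each element of $\Map(X,\Gamma)$ extends uniquely to a continuous homomorphism $F_G(X)\ra\Gamma$, which we denote by the same symbol. The abelianization $A_G(X)$ has the same property for abelian $\Gamma$. The Markov groups are $F_M(X)=F_G(X_+)$ and $A_M(X)=A_G(X_+)$. See \cite[Chapter 7]{AT} for these facts. When a statement applies to both $F_G$ and $A_G$, we write $\G$ for either one.

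We write $X\sim Y$ when $F_G(X)$ and $F_G(Y)$ are topologically isomorphic.

\begin{remark}\label{yoneda}
By the Yoneda lemma, $X\sim Y$ if and only if there is a bijection $\Map(X,\Gamma)\cong\Map(Y,\Gamma)$ which is natural in $\Gamma$. It need not respect pointwise products. Consequently, $\sim$ is compatible with wedge sums. It is also insensitive to basepoints, since $f\mapsto f(x_1)^{-1}\cdot f$ moves the basepoint to $x_1$. In particular, $X_+\sim X\vee S^0$, so that $X\sim Y$ implies $F_M(X)\cong F_M(Y)$.
\end{remark}

The next lemma is a form of Okunev's method of retracts \cite{Okunev}.

\begin{lemma}\label{retract}
Let $(X,K)$ be a based CW-pair or a based pair of compact spaces, and let $q:X\ra X/K$ be the quotient map. If $r:X\ra K$ is a retraction, then $q\cdot r:\G(X)\ra\G(X/K\vee K)$ is a topological isomorphism.
\end{lemma}
\begin{proof}
The natural function $\Map(X/K,\Gamma)\times\Map(K,\Gamma)\ra\Map(X,\Gamma)$ given by $(h,g)\mapsto hq\cdot gr$ is a bijection. Its inverse is $f\mapsto(f\cdot(fr)^{-1},f|_K)$.
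\end{proof}

Two continuous homomorphisms $\G(X)\ra\Gamma$ are \textbf{homotopic} if their restrictions to $X$ are homotopic as based maps. The path space $\Gamma^I$ is a topological group, so such a homotopy extends to a homotopy $\G(X)\times I\ra\Gamma$ through homomorphisms. Hence homotopy is compatible with composition, and a based homotopy equivalence $X\ra Y$ induces a homotopy equivalence $\G(X)\ra\G(Y)$.

\subsection{The size of a CW-complex}

\begin{lemma}\label{compact}
Let $X$ be a CW-complex. Every compact subset of $\G(X)$ lies in the set $\G_N(K)$ of words of length $\leq N$ in the points of a finite subcomplex $K$, for some $N$ and $K$. If $L\subseteq X$ is a based subcomplex, then a map from a CW-complex to $\G(X)$ whose values are words in $L$ is continuous as a map to $\G(L)$.
\end{lemma}
\begin{proof}
A compact subset of the free (abelian) Markov group on a paracompact space consists of words of bounded length whose letters lie in one compact set \cite{AOP}, \cite[\S 7.5]{AT}. CW-complexes are paracompact, and the projection $\G(X_+)\ra\G(X)$ has the continuous section $x\mapsto xx_0^{-1}$, where $x_0$ is the basepoint. This gives the first statement. The second follows because $\G_N(K\cap L)$ is compact in $\G(L)$ and therefore embeds in $\G(X)$.
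\end{proof}

For the purposes of homotopy theory, we may thus treat $\G(L)$ as a subspace of $\G(X)$.

\begin{definition}
For cardinals $\kappa$ and $\lambda$, write $\kappa\preceq\lambda$ if there is a finite-to-one function $\kappa\ra\lambda$. Let $c_n(X)$ be the number of cells of dimension $\geq n$ in $X$. Two CW-complexes $X$ and $Y$ have the \textbf{same size} if $c_n(X)\preceq c_n(Y)\preceq c_n(X)$ for every $n\geq1$.
\end{definition}

This is condition 2 of the introduction. Note that $\kappa\preceq\lambda$ and $\kappa'\preceq\lambda$ imply $\kappa+\kappa'\preceq\lambda$. Counts of cells also appear in the classification up to $l$-equivalence \cite{KM}; we include a direct proof of what we need.

\begin{proposition}\label{size}
If $X$ and $Y$ are CW-complexes with $A_M(X)\cong A_M(Y)$, then $X$ and $Y$ have the same size.
\end{proposition}
\begin{proof}
We first describe a map $u:B\ra A_M(X)$ on a closed $d$-ball $B$. Its values are words in a finite subcomplex $K$. Fix a countable family of closed subsets of $K$ whose interiors form a basis. For disjoint members $K_1,\dots,K_r$ of this family and non-zero integers $m_1,\dots,m_r$, the map $(x_i)\mapsto\sum m_ix_i$ embeds $\prod K_i$ as a compact subset of $A_M(X)$. Countably many such sets cover $u(B)$. By the Baire category theorem, there is a smaller $d$-ball on which
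$$u(y)=\sum_i m_i\,x_i(y),$$
where each $x_i$ is continuous and $x_i(y)$ depends only on $u(y)$.

Now let $\varphi:A_M(X)\ra A_M(Y)$ be a topological isomorphism and let $e$ be an open cell of $Y$ of dimension $d\geq n$. Apply the above to $\varphi^{-1}$ on a $d$-ball in $e$, and then to each of the maps $\varphi x_i$. We obtain a $d$-ball in $e$ on which
$$\varphi^{-1}(y)=\sum_i m_i\,x_i(y)\qquad\text{and}\qquad\varphi(x_i(y))=\sum_j m_{ij}\,y_{ij}(y).$$
Since $y=\sum_{i,j}m_im_{ij}y_{ij}(y)$, the finitely many closed sets $\{y\mid y_{ij}(y)=y\}$ cover this ball. One of them contains a smaller $d$-ball. There $x_i$ is injective, because $y_{ij}(y)$ depends only on $x_i(y)$. A $d$-ball does not embed in $X^{n-1}$, so some $x_i(y)$ lies in a cell $e'$ of $X$ of dimension $\geq n$. Thus $e$ contains a letter of an element of the compact set $\varphi(\overline{e'})$. By Lemma \ref{compact}, the assignment $e\mapsto e'$ is finite-to-one. Hence $c_n(Y)\preceq c_n(X)$, and symmetry finishes the proof.
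\end{proof}

\subsection{The weak homotopy type of $\G(X)$}

For a pointed simplicial set $K$, let $FK$ and $\widetilde{\Z}K$ be the simplicial groups which, in each degree, are free and free abelian on the simplices other than the basepoint. Let $S$ denote the singular complex, and put $B\Gamma=|\overline{W}S\Gamma|$ for a topological group $\Gamma$. We use three classical facts \cite{DT,Milnor}, \cite[Chapters III and V]{GJ}.
\begin{enumerate}
\item[(S1)] A simplicial group $H$ is joined to $\Omega|\overline{W}H|$ by a natural chain of weak equivalences. Hence there are natural bijections $[Z,\Gamma]\cong[\Sigma Z,B\Gamma]$ of based homotopy classes for CW-complexes $Z$, and likewise for pairs.
\item[(S2)] The map $\Sigma|K|\ra|\overline{W}FK|$ adjoint to the inclusion $K\ra FK$ is a homotopy equivalence. In particular, $F$ preserves weak equivalences.
\item[(S3)] $\pi_{\ast}(\widetilde{\Z}K)\cong\widetilde{H}_{\ast}(K)$ naturally, and likewise for pairs. The inclusion $K\ra\widetilde{\Z}K$ induces the Hurewicz homomorphism.
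\end{enumerate}
We check that these facts apply to Graev's topology, with no countability assumption on $X$.

\begin{lemma}\label{comparison}
For every CW-complex $X$, the natural homomorphisms $FSX\ra SF_G(X)$ and $\widetilde{\Z}SX\ra SA_G(X)$ are weak equivalences.
\end{lemma}
\begin{proof}
The two cases have the same proof. If $K$ is finite, then $FK$ is countable, so $|FK|$ is a topological group. Based maps $|K|\ra\Gamma$ correspond in turn to pointed maps $K\ra S\Gamma$, to homomorphisms $FK\ra S\Gamma$, and to continuous homomorphisms $|FK|\ra\Gamma$. Therefore $|FK|=F_G(|K|)$. The composite $FK\ra FS|K|\ra S|FK|$ is the usual weak equivalence, and its first factor is a weak equivalence by (S2). This proves the lemma for $X=|K|$. Both sides take based homotopy equivalences to weak equivalences, so it holds for all finite complexes. By Lemma \ref{compact}, both sides are the directed unions of their values on finite subcomplexes.
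\end{proof}

It follows that the adjoint $\iota_X:\Sigma X\ra BF_G(X)$ of the inclusion $X\ra F_G(X)$ is a homotopy equivalence, and that $\pi_{\ast}(A_G(X))\cong\widetilde{H}_{\ast}(X)$. A continuous homomorphism $\varphi:F_G(X)\ra F_G(Y)$ now gives a homotopy class $\varphi^{\Sigma}=\iota_Y^{-1}(B\varphi)\iota_X\in[\Sigma X,\Sigma Y]$.

\begin{proposition}\label{dictionary}
For CW-complexes $X$ and $Y$, the assignment $\varphi\mapsto\varphi^{\Sigma}$ is a bijection from the homotopy classes of continuous homomorphisms $F_G(X)\ra F_G(Y)$ to $[\Sigma X,\Sigma Y]$. It preserves identities and composites. In particular, $\varphi$ is a homotopy equivalence whenever $\varphi^{\Sigma}$ is.
\end{proposition}
\begin{proof}
By naturality, $(B\varphi)\iota_X$ is the adjoint of $\varphi|_X$. The assignment is therefore the composite of the bijections $[X,F_G(Y)]\cong[\Sigma X,BF_G(Y)]\cong[\Sigma X,\Sigma Y]$. The rest holds because $B$ is a functor.
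\end{proof}

\begin{corollary}\label{necessary}
Suppose $X$ and $Y$ have the based homotopy types of CW-complexes. If $X\sim Y$, then $\Sigma X\simeq\Sigma Y$. If $A_G(X)\cong A_G(Y)$, then $\widetilde{H}_{\ast}(X)\cong\widetilde{H}_{\ast}(Y)$.
\end{corollary}

\subsection{Cellular homomorphisms}

Call a CW-complex \textbf{reduced} if it has a single $0$-cell. For reduced $Y$ and $k\geq1$, let
$$C_k(Y)=\pi_k\big(\G(Y^k),\G(Y^{k-1})\big).$$
The boundary maps of triples make these groups a chain complex $C(Y)$, concentrated in degrees $\geq1$. The subgroup $\G(Y^{k-1})$ is path connected, and any map $u:(D^k,S^{k-1})\ra(\G(Y^k),\G(Y^{k-1}))$ can be normalized to the based map $u\cdot u(s_0)^{-1}$. So $C_k(Y)$ is also the set of \emph{free} homotopy classes of such maps. Its addition is induced by the pointwise product.

\begin{definition}
Let $X$ and $Y$ be reduced. A continuous homomorphism $\varphi:\G(X)\ra\G(Y)$ is \textbf{cellular} if $\varphi(X^k)\subseteq\G(Y^k)$ for all $k$. It then induces a chain map $C(\varphi):C(X)\ra C(Y)$.
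\end{definition}

\begin{lemma}\label{chains}
Let $X$ and $Y$ be reduced CW-complexes.
\begin{enumerate}
\item $C_k(Y)$ is free abelian on the characteristic maps of the $k$-cells of $Y$, and $H_{\ast}(C(Y))\cong\widetilde{H}_{\ast}(Y)$.
\item Every continuous homomorphism $\G(X)\ra\G(Y)$ is homotopic to a cellular one.
\item A cellular homomorphism $\varphi$ is a weak homotopy equivalence if and only if $C(\varphi)$ induces an isomorphism on homology.
\item If $\G=A_G$, then every chain map $u:C(X)\ra C(Y)$ is induced by a cellular homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L'\subseteq L$ be skeleta of $Y$, allowing $L=Y$. By the previous section, $\pi_j(\G(L),\G(L'))$ is $\pi_{j+1}(\Sigma L,\Sigma L')$ if $\G=F_G$, and is $H_j(L,L')$ if $\G=A_G$. Since $\Sigma Y^{k-1}$ is simply connected, the relative Hurewicz theorem gives the basis in 1. We also see that $(\G(Y),\G(Y^k))$ is $k$-connected, so the usual compression of one skeleton at a time gives 2.

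Write $h_j(\Gamma)$ for $H_{j+1}(B\Gamma)$ if $\G=F_G$, and for $\pi_j(\Gamma)$ if $\G=A_G$, and similarly for pairs. In both cases $h_j(\G(L),\G(L'))\cong H_j(L,L')$. Moreover, $h_k(\G(Y^k),\G(Y^{k-1}))\cong C_k(Y)$, naturally with respect to cellular homomorphisms. The exact sequences which identify cellular with singular homology therefore give $H_k(C(Y))\cong h_k(\G(Y))$ with the same naturality. This completes 1. It also gives 3, by the Whitehead theorem for the simply connected spaces $BF_G(X)$ and $BF_G(Y)$ in the non-abelian case.

For 4, define $\varphi$ on each $1$-cell $a$ by a loop representing $u[a]$. Suppose that $k\geq2$ and that $\varphi$ is defined on $X^{k-1}$ and induces $u$ there. Let $a$ be the characteristic map of a $k$-cell and let $v$ represent $u[a]$. The restrictions of $\varphi a$ and $v$ to $S^{k-1}$ have the same image $u\partial[a]=\partial u[a]$ under $\pi_{k-1}(A_G(Y^{k-1}))\ra C_{k-1}(Y)$. This homomorphism is injective, since $\widetilde{H}_{k-1}(Y^{k-2})=0$. We may therefore deform $v$ to agree with $\varphi a$ on $S^{k-1}$, and use it to extend $\varphi$ over the cell.
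\end{proof}

\section{A Classification of $F_M(X)$ and $A_M(X)$}

We now show that the invariants of section 1 are complete.

\subsection{Adding disks and removing trees}

Wedging a disk onto $X$ never changes the homotopy type of $\G(X)$. We need to know that it does not change the isomorphism type either, so long as the size of $X$ stays the same.

\begin{lemma}\label{absorb}
Let $X$ be a CW-complex and let $W$ be a wedge of disks of positive dimension. Suppose that, for each $n\geq 1$, the number of $n$-disks in $W$ is $\preceq c_n(X)$. Then the inclusion $\G(X)\ra\G(X\vee W)$ is homotopic to a topological isomorphism. So is its homotopy inverse, the projection $\G(X\vee W)\ra\G(X)$.
\end{lemma}
\begin{proof}
If $1\leq m\leq n$, a flat $m$-disk in the interior of $D^n$ is a retract of $D^n$, and collapsing it leaves an $n$-disk. Lemma \ref{retract} gives $D^n\sim D^n\vee D^m$.

In each cell $e$ of $X$ of positive dimension, let $B_e$ be the image of the concentric ball of radius $\frac12$, based at its center $b_e$. Put $V=\bigvee_eB_e$. For each $n$, choose a finite-to-one function from the $n$-disks of $W$ to the cells of dimension $\geq n$. Each cell $e$ receives only finitely many disks in total, all of dimension $\leq\dim e$. By the first paragraph and Remark \ref{yoneda}, there is a topological isomorphism $\alpha:\G(V)\ra\G(V\vee W)$.

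Since $V$ is contractible, we can construct, cell by cell, a based map $r:X\ra V$ which is the identity on every $B_e$. For $f\in\Map(X,\Gamma)$, define $g_f\in\Map(V,\Gamma)$ by $g_f(y)=f(b_e)^{-1}f(y)$ for $y\in B_e$. Let $P(\Gamma)\subseteq\Map(X,\Gamma)$ consist of the maps which are constant on each $B_e$. Then
$$P(\Gamma)\times\Map(V,\Gamma)\ra\Map(X,\Gamma),\qquad(p,g)\mapsto p\cdot gr,$$
is a natural bijection with inverse $f\mapsto(f\cdot(g_fr)^{-1},g_f)$. Combining it with $\alpha$, we obtain a natural bijection
$$\Map(X\vee W,\Gamma)\ra\Map(X,\Gamma),\qquad f\vee h\mapsto f\cdot(g_fr)^{-1}\cdot\big((g_f\vee h)\alpha r\big).$$
The corresponding isomorphism $\G(X)\ra\G(X\vee W)$ is found by taking $f\vee h$ to be the inclusion of $X\vee W$ in $\G(X\vee W)$. It is homotopic to $f$ because $r$ is null-homotopic.
\end{proof}

\begin{lemma}\label{tree}
Let $T$ be a maximal tree in a connected CW-complex $X$, and let $V$ be a wedge of intervals, one for each edge of $T$. The homomorphism $\G(X)\ra\G(X/T\vee V)$ induced by $q:X\ra X/T$ is homotopic to a topological isomorphism.
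\end{lemma}
\begin{proof}
There is a retraction $r:X\ra T$, and it is null-homotopic. So the isomorphism $q\cdot r:\G(X)\ra\G(X/T\vee T)$ of Lemma \ref{retract} is homotopic to $q$. Orient each edge $e:I\ra T$ away from the basepoint. A based map $f:T\ra\Gamma$ is determined by the paths $t\mapsto f(e(0))^{-1}f(e(t))$, and these may be any paths starting at $1$. Thus $T\sim V$.
\end{proof}

\subsection{Chain complexes and bases of free groups}

An \textbf{algebraic $n$-disk} is the chain complex $\Z\xrightarrow{\ 1\ }\Z$ in degrees $n$ and $n-1$. For $n\geq2$, it is the complex $C(D^n)$ of the reduced CW-complex $D^n=e^0\cup e^{n-1}\cup e^n$. The following lemma is standard homological algebra; the bounds are what matter to us.

\begin{lemma}\label{stabilize}
Let $C$ and $D$ be complexes of free abelian groups in degrees $\geq1$, and let $u:C\ra D$ induce an isomorphism on homology. There are direct sums $E$ and $E'$ of algebraic disks of dimensions $\geq2$ and an isomorphism $C\oplus E\ra D\oplus E'$ whose component $C\ra D$ is $u$. Each of $E$ and $E'$ has at most $\rank C_n+\rank D_n+\rank D_{n+1}$ disks of dimension $n$.
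\end{lemma}
\begin{proof}
For $n\geq2$, give $E$ one $n$-disk for each basis element of $D_n$. Let $p:E\ra D$ be the chain map sending the top generator of each disk to the corresponding basis element. The map $(u,p):C\oplus E\ra D$ is onto in degrees $\geq2$. It is onto in degree $1$ since $D_1=u(C_1)+\partial D_2$. Its kernel $E'$ is an acyclic complex of free abelian groups in degrees $\geq1$, and hence a direct sum of algebraic disks of dimensions $\geq2$. The bound follows from $E'_n\subseteq C_n\oplus E_n$.

Since $D$ is free, there is a retraction $\rho_0:C\oplus E\ra E'$ of graded groups. If $s$ is a contraction of $E'$, then $\rho=\partial s\rho_0+s\rho_0\partial$ is a retraction of complexes. The maps $(u,p)$ and $\rho$ together give the isomorphism.
\end{proof}

The next lemma is also known. It goes back to Nielsen for finite rank and to Swan for countable rank (see \cite{Cohen}). We include a proof which covers every rank.

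\begin{lemma}\label{lift}
If $\Lambda$ is a free group, then every basis $\mathcal{B}$ of its abelianization $\Lambda_{ab}$ lifts to a basis of $\Lambda$.
\end{lemma}
\begin{proof}
For finite rank, this holds because $GL_r(\Z)$ is generated by elementary and diagonal matrices, and these lift to automorphisms.

Call a free factor $H$ of $\Lambda$ \emph{good} if $H_{ab}$ is spanned by a subset $\mathcal{B}_H$ of $\mathcal{B}$. Suppose that $H$ and $H'=H\ast K$ are good and that the lemma holds for $K$. Then any basis of $H$ lifting $\mathcal{B}_H$ extends to a basis of $H'$ lifting $\mathcal{B}_{H'}$. Indeed, $\mathcal{B}_{H'}-\mathcal{B}_H$ projects to a basis of $K_{ab}$; lift this to a basis of $K$ and multiply each member by a suitable element of $H$. It therefore suffices to write $\Lambda$ as the union of a continuous well-ordered chain of good free factors, beginning with $1$, in which each step has this form.

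Let $\Lambda$ have basis $x_1,x_2,\dots$ and put $\Lambda_m=\langle x_1,\dots,x_m\rangle$. Given $m$, choose a finite subset of $\mathcal{B}$ whose span $L$ contains $\Z^m=(\Lambda_m)_{ab}$, and choose $M>m$ with $L\subseteq\Z^M$. Then $L=\Z^m\oplus L'$, where $L'$ is a direct summand of the span of $x_{m+1},\dots,x_M$. By the finite case, $L'=K_{ab}$ for a free factor $K$ of $\langle x_{m+1},\dots,x_M\rangle$. So $\Lambda_m\ast K$ is good and is a free factor of $\Lambda_M$. Repeating this with $M$ in place of $m$ produces a chain whose steps have finite rank.

Finally, let $\Lambda$ have an uncountable basis. Enlarging subsets of this basis and of $\mathcal{B}$ alternately, we see that each basis element lies in a countable subset of the basis which generates a good free factor. Any union of such subsets again generates a good free factor. This produces a chain whose steps have countable rank.
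\end{proof}

\subsection{Relating isomorphism and homotopy equivalence}

We can now state the main result.

\begin{theorem}\label{mainresult}
Let $X$ and $Y$ be connected CW-complexes of the same size, and let $\G$ be $F_G$ or $A_G$. Every continuous homomorphism $\G(X)\ra\G(Y)$ which is a weak homotopy equivalence is homotopic to a topological isomorphism.
\end{theorem}

The proof occupies section 2.4. We first deduce the classification.

\begin{corollary}\label{connected}
Let $X$ and $Y$ be connected CW-complexes of the same size.
\begin{enumerate}
\item Every based homotopy equivalence $\Sigma X\ra\Sigma Y$ represents $\varphi^{\Sigma}$ for some topological isomorphism $\varphi:F_G(X)\ra F_G(Y)$.
\item If $H_{\ast}(X)\cong H_{\ast}(Y)$, then $A_G(X)\cong A_G(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{dictionary} and Theorem \ref{mainresult}. For the second, choose reduced complexes $X'\simeq X$ and $Y'\simeq Y$. An isomorphism between the homology groups of two complexes of free abelian groups is induced by a chain map. By Lemma \ref{chains}, some continuous homomorphism $A_G(X')\ra A_G(Y')$ is therefore a weak homotopy equivalence. The same then holds for $X$ and $Y$, and Theorem \ref{mainresult} applies.
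\end{proof}

\begin{theorem}\label{classification}
Let $X$ and $Y$ be arbitrary CW-complexes.
\begin{enumerate}
\item $F_M(X)\cong F_M(Y)$ if and only if $X$ and $Y$ have the same size and $\sus\simeq\susy$.
\item $A_M(X)\cong A_M(Y)$ if and only if $X$ and $Y$ have the same size and $H_k(X)\cong H_k(Y)$ for all $k\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition \ref{size} and Corollary \ref{necessary}, since $A_M$ is the abelianization of $F_M$.

For the converse, let $P\subseteq X$ and $P'\subseteq Y$ consist of one $0$-cell from each component. The complexes $X/P$ and $Y/P'$ are connected and have the same size. Lemma \ref{retract} gives
$$X_+\sim X/P\vee P_+\qquad\text{and}\qquad Y_+\sim Y/P'\vee P'_+.$$
If $H_{\ast}(X)\cong H_{\ast}(Y)$, then $|P|=|P'|$ and $H_{\ast}(X/P)\cong H_{\ast}(Y/P')$. So 2 follows from Corollary \ref{connected}.

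The inclusion of the wedge of circles $\Sigma(P_+)$ in $\sus$ induces an isomorphism on fundamental groups, and similarly for $Y$. A homotopy equivalence $\sus\ra\susy$ may therefore be deformed to carry $\Sigma(P_+)$ into $\Sigma(P'_+)$. The restricted map of graphs induces an isomorphism on fundamental groups and so is a homotopy equivalence. It follows that $|P|=|P'|$ and that the quotients $\Sigma(X/P)$ and $\Sigma(Y/P')$ are homotopy equivalent. Now 1 follows from Corollary \ref{connected}.
\end{proof}

\begin{remark}\label{plus}
The last paragraph and the splitting $\sus\simeq\Sigma(X/P)\vee\Sigma(P_+)$ show that, for connected complexes, $\sus\simeq\susy$ if and only if $\Sigma X\simeq\Sigma Y$.
\end{remark}

\subsection{A proof of Theorem \ref{mainresult}}

We use disks to turn the given homomorphism into one which is an isomorphism on chains, and then deform it to an isomorphism one skeleton at a time. In Steps 1--3, the complexes $X$ and $Y$ are reduced.

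\medskip
\noindent\textit{Step 1: Realizing chain homotopies}

\begin{lemma}\label{chainhomotopy}
If $\varphi:\G(X)\ra\G(Y)$ is cellular and $u:C(X)\ra C(Y)$ is chain homotopic to $C(\varphi)$, then $\varphi$ is homotopic to a cellular homomorphism $\varphi'$ with $C(\varphi')=u$.
\end{lemma}
\begin{proof}
Write $u=C(\varphi)+\partial s+s\partial$ with $s_k:C_k(X)\ra C_{k+1}(Y)$. For $k\geq1$, let $W_k$ be the wedge of $(k+1)$-disks obtained by filling in each sphere of $X^k/X^{k-1}$. Since $W_k$ is contractible, the quotient map on $X^k$ extends to a cellular map $p_k:X\ra W_k$. Define $t_k:W_k\ra\G(Y^{k+1})$ on the disk of a $k$-cell $e$ to be a based representative of $s_k[e]$.

The composite $\nu_k=t_kp_k$ is cellular. The boundary map $C_{k+1}(W_k)\ra C_k(W_k)=C_k(X)$ is an isomorphism. Hence $C(\nu_k)$ is $\partial s_k$ in degree $k$, is $s_k\partial$ in degree $k+1$, and vanishes otherwise. A based contraction of $W_k$ gives a null-homotopy of $\nu_k$ which is constantly $1$ on $X^{k-1}$. Define $\varphi'$ on $X$ by
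$$\varphi'=\varphi\cdot\nu_1\cdot\nu_2\cdots.$$
On each skeleton, only finitely many of the factors and of their null-homotopies are non-trivial. So $\varphi'$ is continuous, cellular, and homotopic to $\varphi$. Evaluating on characteristic maps gives $C(\varphi')=C(\varphi)+\sum_kC(\nu_k)=u$.
\end{proof}

\noindent\textit{Step 2: From an isomorphism of chains to an isomorphism of groups}

\begin{lemma}\label{straighten}
If $\varphi:\G(X)\ra\G(Y)$ is cellular and $C(\varphi)$ is an isomorphism, then $\varphi$ is homotopic to a topological isomorphism.
\end{lemma}
\begin{proof}
We construct cellular homomorphisms $\varphi=\varphi_0,\varphi_1,\dots$ such that
\begin{enumerate}
\item $\varphi_k$ is homotopic to $\varphi_{k-1}$ rel $X^{k-1}$, and $C(\varphi_k)=C(\varphi)$;
\item $\varphi_k$ restricts to a topological isomorphism $\theta_k:\G(X^k)\ra\G(Y^k)$.
\end{enumerate}
For $k=0$, both groups in 2 are trivial. Suppose $\varphi_{k-1}$ is given and let $\psi_{k-1}$ be the inverse of $\theta_{k-1}$. Let $a_i:D^k\ra X^k$ ($i\in\mathcal{I}$) and $b_j:D^k\ra Y^k$ ($j\in\mathcal{J}$) be the characteristic maps of the $k$-cells.

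The classes $[\varphi_{k-1}a_i]$ form a basis of $C_k(Y)$. By Lemma \ref{lift}, they lift to a basis $(w_i)$ of the free group on $\mathcal{J}$. Express the generator $j$ as a word $v_j$ in this basis. For every group $H$, the substitutions $w:H^{\mathcal{J}}\ra H^{\mathcal{I}}$ and $v:H^{\mathcal{I}}\ra H^{\mathcal{J}}$ are then inverse to each other. Substituting the family $b=(b_j)$ pointwise, we obtain maps $w_i(b):D^k\ra\G(Y^k)$ with $[w_i(b)]=[\varphi_{k-1}a_i]$.

Thus $(\varphi_{k-1}a_i)\cdot w_i(b)^{-1}$ represents $0\in C_k(Y)$. It is therefore homotopic rel $S^{k-1}$ to a map $h_i:D^k\ra\G(Y^{k-1})$. Equivalently, $\varphi_{k-1}a_i$ is homotopic rel $S^{k-1}$ to $h_i\cdot w_i(b)$. Define $\theta_k$ to be $\theta_{k-1}$ on $X^{k-1}$, and on the $k$-cells by
\begin{equation}\label{forward}
\theta_ka_i=h_i\cdot w_i(b).
\end{equation}
Then $\varphi_{k-1}|_{X^k}$ is homotopic to $\theta_k$ rel $X^{k-1}$ within $\G(Y^k)$. Extend this homotopy over each higher skeleton $X^m$ within $\G(Y^m)$, and let $\varphi_k$ be the resulting map. The homotopy passes through cellular maps, so 1 holds.

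To verify 2, we solve (\ref{forward}) for $b$. Put $c_i=(\psi_{k-1}h_i)^{-1}\cdot a_i:D^k\ra\G(X^k)$. On $S^{k-1}$ we may apply $\psi_{k-1}$ to (\ref{forward}), which gives $c_i=w_i(\psi_{k-1}b)$. Hence $v_j(c)=\psi_{k-1}b_j$ on $S^{k-1}$. Consequently, there is a continuous homomorphism $\psi_k:\G(Y^k)\ra\G(X^k)$ which extends $\psi_{k-1}$ and satisfies $\psi_kb_j=v_j(c)$. By (\ref{forward}), we have $\theta_kc_i=w_i(b)$. Therefore
$$\theta_k\psi_kb_j=v_j(w(b))=b_j\qquad\text{and}\qquad\psi_k\theta_ka_i=(\psi_{k-1}h_i)\cdot w_i(v(c))=(\psi_{k-1}h_i)\cdot c_i=a_i.$$
So $\psi_k$ is the inverse of $\theta_k$, and the induction is complete.

The $\theta_k$ and $\psi_k$ define maps $X\ra\G(Y)$ and $Y\ra\G(X)$ which are continuous on every skeleton, and hence continuous. Their extensions $\theta$ and $\psi$ are mutually inverse continuous homomorphisms. Perform the $k$-th homotopy during the interval $[1-2^{1-k},1-2^{-k}]$. The result is eventually stationary on each skeleton, so it is a homotopy from $\varphi$ to $\theta$.
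\end{proof}

\noindent\textit{Step 3: Reduced complexes}

\begin{lemma}\label{reduced}
Suppose $c_n(X)\preceq c_n(Y)\preceq c_n(X)$ for all $n\geq2$. Every continuous homomorphism $\varphi:\G(X)\ra\G(Y)$ which is a weak homotopy equivalence is homotopic to a topological isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{chains}, we may assume that $\varphi$ is cellular, and $C(\varphi)$ induces an isomorphism on homology. Lemma \ref{stabilize} provides wedges $W$ and $W'$ of reduced disks of dimensions $\geq2$ and an isomorphism
$$u:C(X\vee W)=C(X)\oplus C(W)\ra C(Y)\oplus C(W')=C(Y\vee W')$$
whose component $C(X)\ra C(Y)$ is $C(\varphi)$. The number of $n$-disks in $W$ or $W'$ is at most $c_n(X)+c_n(Y)$, which is $\preceq c_n(X)$ and $\preceq c_n(Y)$. By Lemma \ref{absorb}, the projection and the inclusion in the composite
$$\varphi':\G(X\vee W)\ra\G(X)\xrightarrow{\ \varphi\ }\G(Y)\ra\G(Y\vee W')$$
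are homotopic to topological isomorphisms. It suffices to show that $\varphi'$ is too.

The difference $u-C(\varphi')$ is a sum of chain maps which factor through the contractible complex $C(W)$ or $C(W')$. So $u$ is chain homotopic to $C(\varphi')$. By Lemma \ref{chainhomotopy}, $\varphi'$ is homotopic to a cellular homomorphism inducing $u$. By Lemma \ref{straighten}, this is homotopic to a topological isomorphism.
\end{proof}

\noindent\textit{Step 4: Proof of Theorem \ref{mainresult}}

\medskip
Let $X$ and $Y$ be connected and of the same size, and let the continuous homomorphism $\varphi:\G(X)\ra\G(Y)$ be a weak homotopy equivalence. Choose maximal trees $T\subseteq X$ and $T'\subseteq Y$, with wedges of intervals $V$ and $V'$ as in Lemma \ref{tree}. The quotient maps $q:X\ra X/T$ and $q':Y\ra Y/T'$ are homotopy equivalences and do not change the number of cells in any dimension $\geq2$. By Lemma \ref{reduced}, there is a topological isomorphism $\theta:\G(X/T)\ra\G(Y/T')$ with $\theta q\simeq q'\varphi$.

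The number of intervals in $V'$ is $\preceq c_1(X)$, and the number in $V$ is $\preceq c_1(Y)$. Lemmas \ref{absorb} and \ref{tree}, with $\theta$ in the middle, give topological isomorphisms
$$\G(X)\cong\G(X\vee V')\cong\G(X/T\vee V\vee V')\cong\G(Y/T'\vee V\vee V')\cong\G(Y\vee V)\cong\G(Y).$$
The four outer ones are homotopic to the evident homotopy equivalences. So the composite $\chi$ satisfies $q'\chi\simeq\theta q\simeq q'\varphi$, and hence $\chi\simeq\varphi$. \qed

\section{$M$-equivalence of Complexes, Manifolds, and ANRs}

\subsection{When does $A_M(X)$ determine $F_M(X)$?}

Spaces which are $M$-equivalent are always $A$-equivalent. For CW-complexes, Theorem \ref{classification} measures the failure of the converse exactly: it is the failure of homology to determine the homotopy type of a suspension. This first occurs in dimension three.

\begin{corollary}
$A$-equivalent CW-complexes of dimension $\leq2$ are $M$-equivalent. The 3-dimensional complexes $\mathbb{R}P^3$ and $\mathbb{R}P^2\vee S^3$ are $A$-equivalent but not $M$-equivalent.
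\end{corollary}
\begin{proof}
The suspension of a connected 2-complex $X$ is, up to homotopy, the mapping cone of a map between wedges of 2-spheres. It is therefore the wedge of a Moore space $M(H_1(X),2)$ and $\rank H_2(X)$ copies of $S^3$. The first statement now follows from Theorem \ref{classification} and the splitting in Remark \ref{plus}.

The two complexes in the second statement have the same dimension and homology. However, $\pi_3(\Sigma\mathbb{R}P^2\vee S^4)\cong\pi_3(\Sigma\mathbb{R}P^2)\cong\Z/4$ by \cite{WhiteheadGamma}, while $\pi_3(\Sigma\mathbb{R}P^3)\cong\pi_3(\Sigma\mathbb{R}P^{\infty})\cong\Z/2$ by \cite{BL}.
\end{proof}

\begin{example}
The manifolds $S^2\times S^2$ and $\mathbb{C}P^2\#\mathbb{C}P^2$ have the same homology and so are $A$-equivalent. The operation $Sq^2:H^2(-;\Z/2)\ra H^4(-;\Z/2)$ vanishes for the first and not for the second. It commutes with suspension, so they are not $M$-equivalent.
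\end{example}

\begin{example}
The failure of cancellation for wedges \cite{Hilton} passes to free products of topological groups. Let $\nu$ generate $\pi_8(S^5)\cong\Z/24$, and put $X=S^5\cup_{\nu}e^9$ and $Y=S^5\cup_{5\nu}e^9$. Since $5\nu\neq\pm\nu$ stably, $\Sigma X\not\simeq\Sigma Y$. But $X\vee S^5\simeq Y\vee S^5$, because an element of $GL_2(\Z)$ takes $(1,0)$ to $(5,24)$. Thus $F_G(X)\ast F_G(S^5)\cong F_G(Y)\ast F_G(S^5)$, although $F_G(X)\not\cong F_G(Y)$.
\end{example}

\subsection{Topological manifolds}

Theorem \ref{classification} applies directly to smooth manifolds. For instance, the Whitehead manifold is $M$-equivalent to $\mathbb{R}^3$, and the exteriors of all tame knots in $S^3$ are $M$-equivalent to one another. To reach spaces which come without a CW-structure, we use two more lemmas.

\begin{lemma}\label{attach}
If $Z$ is compact, $L$ is a finite complex, and $f,g:L\ra Z$ are homotopic, then the mapping cones satisfy $Z\cup_fCL\sim Z\cup_gCL$.
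\end{lemma}
\begin{proof}
The map $L\ra F_G(Z)$, $x\mapsto f(x)^{-1}g(x)$, is null-homotopic and so extends to $h:CL\ra F_G(Z)$. A based map $Z\cup_fCL\ra\Gamma$ is a pair of maps $u\in\Map(Z,\Gamma)$ and $v:CL\ra\Gamma$ with $v|_L=uf$. The rule $(u,v)\mapsto(u,v\cdot uh)$ is the natural bijection required by Remark \ref{yoneda}.
\end{proof}

The second lemma is Pe{\l}czy\'nski's decomposition method from Banach space theory.

\begin{lemma}\label{swindle}
Let $D$ be the disk $D^4$ or the Hilbert cube $Q$. If $Z$ and $Z'$ are compact metric spaces with $Z\vee Z'\sim D$, then $Z\vee D\sim D$.
\end{lemma}
\begin{proof}
Let $N^{\ast}$ be a convergent sequence based at its limit. Then $Z\wedge N^{\ast}$ is a wedge of copies of $Z$ with diameters tending to $0$, and it is homeomorphic to $Z\vee(Z\wedge N^{\ast})$. With the compact-open topology, $\Map(N^{\ast},\Gamma)$ is a topological group, and $\Map(Z\wedge N^{\ast},\Gamma)=\Map(Z,\Map(N^{\ast},\Gamma))$. So smashing compact spaces with $N^{\ast}$ preserves $\sim$.

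Base $D^4$ at a boundary point. In either case, $D\wedge N^{\ast}$ is a compact absolute retract which embeds in $D$. If $R$ is the quotient of $D$ by this subspace, Lemma \ref{retract} gives
$$D\sim(D\wedge N^{\ast})\vee R\sim(Z\wedge N^{\ast})\vee(Z'\wedge N^{\ast})\vee R.$$
Adding a copy of $Z$ does not change the space on the right.
\end{proof}

\begin{proposition}\label{model}
For every closed connected topological $n$-manifold $M$, there is a finite connected $n$-dimensional CW-complex $K$ with $M\sim K$.
\end{proposition}
\begin{proof}
If $n\neq4$, then $M$ is itself homeomorphic to a CW-complex \cite{FQ,KS}. Let $n=4$. Every closed connected 4-manifold becomes smoothable after connected sum with a suitable closed simply connected 4-manifold \cite[Chapters 8 and 10]{FQ}. (Both facts are also collected in \cite{FNOP}.) Choose closed simply connected $N$ and $N'$ such that $M\#N$ and $N\#N'$ are smooth.

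Let $N^{\circ}$ be $N$ with the open ball used in these sums removed. It is simply connected, and its reduced homology is free and concentrated in degree $2$. So there is a homotopy equivalence $f:L\ra N^{\circ}$ from a finite wedge of 2-spheres. The space $Z=N^{\circ}\cup_fCL$ is a contractible compact ANR, and hence an absolute retract. Put $K_1=(M\#N)\cup_fCL$. Since $K_1/Z$ is homeomorphic to $M$, Lemma \ref{retract} gives $K_1\sim M\vee Z$. Replacing $f$ by a cellular map into $M\#N$, Lemma \ref{attach} gives $K_1\sim K$ for a finite connected 4-complex $K$.

It remains to remove $Z$. Delete from $N\#N'$ the interior of a smooth ball disjoint from $N^{\circ}$. Attach $CL$ by $f$, and attach 3-cells along spheres representing a basis of the summand $H_2(N')$. The resulting space $K_2$ is contractible and contains $Z$. By Lemma \ref{attach}, $K_2\sim K'$ for a contractible finite 4-complex $K'$, and $K'\sim D^4$ by Corollary \ref{connected}. Thus $Z\vee K_2/Z\sim D^4$, and Lemma \ref{swindle} gives $Z\vee D^4\sim D^4$. Collapsing a ball in $M$ shows that $M\sim M\vee D^4$. Therefore
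$$K\sim M\vee Z\sim M\vee D^4\vee Z\sim M\vee D^4\sim M.$$
\end{proof}

\begin{theorem}\label{manifolds}
Two closed connected topological manifolds $M$ and $N$ are $M$-equivalent if and only if $\dim M=\dim N$ and $\Sigma M\simeq\Sigma N$. They are $A$-equivalent if and only if $\dim M=\dim N$ and $H_{\ast}(M)\cong H_{\ast}(N)$.
\end{theorem}
\begin{proof}
Replace $M$ and $N$ by the complexes of Proposition \ref{model}. By Corollary \ref{necessary}, this changes neither the homology nor the homotopy types of the suspensions. Now apply Theorem \ref{classification} and Remark \ref{plus}.
\end{proof}

\begin{example}
A closed connected $n$-manifold, $n\geq 1$, is $M$-equivalent to $S^n$ if and only if it is a homology sphere. Indeed, the suspension of a homology sphere is simply connected and so has the homotopy type of $S^{n+1}$.
\end{example}

\begin{example}
Two closed simply connected 4-manifolds are $M$-equivalent if and only if their intersection forms have the same rank $b$ and the same parity. To see this, note that the suspension of such a manifold is obtained from $\bigvee_bS^3$ by attaching a 5-cell along a class in $\pi_4(\bigvee_bS^3)\cong(\Z/2)^b$. This class is detected by $Sq^2$ and so vanishes exactly when the form is even. The group $GL_b(\Z)$ acts transitively on the non-zero classes.
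\end{example}

\subsection{Compact ANRs and topological fundamental groups}

In the presence of a Hilbert cube, the condition on size disappears and only homotopy remains.

\begin{theorem}\label{anr}
Let $X$ and $Y$ be compact metric ANRs, each containing a copy of $Q$. Then $F_M(X)\cong F_M(Y)$ if and only if $\sus\simeq\susy$, and $A_M(X)\cong A_M(Y)$ if and only if $H_{\ast}(X)\cong H_{\ast}(Y)$.
\end{theorem}
\begin{proof}
The conditions are necessary by Corollary \ref{necessary}. Every compact metric absolute retract $R$ embeds in $Q$ as a retract, so $R\vee Q\sim Q$ by Lemmas \ref{retract} and \ref{swindle}. We apply this three times. First, $R=Q$ gives
$$X_+\sim X_+/Q\vee Q\sim X_+/Q\vee Q\vee Q\sim X_+\vee Q.$$
Next, for any compact metric ANR $Z$, the space $R=(Z\times Q)/(Z\times\{\ast\})$ is a contractible compact ANR. Hence
$$(Z\times Q)_+\vee Q\sim Z_+\vee R\vee Q\sim Z_+\vee Q.$$
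By theorems of Edwards and Chapman \cite{Chapman}, $X\times Q$ is homeomorphic to $K\times Q$ for a finite complex $K\simeq X$. It follows that $X_+\sim K_+\vee Q$. Finally, $R=D^n$ gives $X_+\sim(K\vee D^n)_+\vee Q$ for every $n$.

In the same way, $Y_+\sim(L\vee D^n)_+\vee Q$ for a finite complex $L\simeq Y$. For large $n$, the complexes $K\vee D^n$ and $L\vee D^n$ have the same dimension, and Theorem \ref{classification} applies.
\end{proof}

Some local hypothesis on the spaces is needed in all of these results.

\begin{example}
Let $X$ be the Warsaw circle. Its limit arc is a retract, and collapsing this arc leaves a circle. So $X\sim S^1\vee I\sim S^1$. But the singular homology group $H_2(\sus)\cong H_1(X)$ is trivial, so $\sus\not\simeq\Sigma(S^1_+)$.
\end{example}

We return to the topological fundamental group $\pi_1^{top}$, which carries the quotient topology of the loop space. Brazas \cite{Brazas} showed that $\pi_1^{top}(\sus)\cong F_M(\pi_0^{top}(X))$ for compact Hausdorff $X$. Banakh and Brazas \cite{BB} showed that every compact metric space is the path component space $\pi_0^{top}(X)$ of a compact metric space $X$. Theorem \ref{classification} therefore gives the following.

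\begin{corollary}
Let $X$ and $Y$ be compact Hausdorff spaces whose path component spaces are finite CW-complexes $K$ and $L$. Then $\pi_1^{top}(\sus)\cong\pi_1^{top}(\susy)$ if and only if $\dim K=\dim L$ and $\Sigma(K_+)\simeq\Sigma(L_+)$. Every pair $K,L$ occurs with $X$ and $Y$ metrizable.
\end{corollary}

\subsection{Conclusions}

On CW-complexes, the free topological group retains two kinds of information. The first is a coarse count of cells. The second is the homotopy type of the suspension, and with it every stable homotopy invariant; abelianization discards all of this except homology. The correspondence also extends to symmetries. For a connected complex $X$, Corollary \ref{connected} shows that the topological automorphisms of $F_G(X)$ map onto the group of homotopy classes of self-equivalences of $\Sigma X$.

We have not treated general finite-dimensional compact ANRs, whose local structure may carry more information than dimension. A natural candidate to replace the count of cells is the $l$-equivalence class.

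\medskip
\noindent\textbf{Question 1:} If $X$ and $Y$ are $l$-equivalent compact metric ANRs and $\sus\simeq\susy$, must $X$ and $Y$ be $M$-equivalent?

\medskip
For wilder spaces, the Warsaw circle suggests that shape should take the place of homotopy type.

\medskip
\noindent\textbf{Question 2:} If $X$ is a compact metric space, does $F_M(X)$ determine the strong shape of $\sus$?

\end{document}
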